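\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathfrak B}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Def}{Def}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{nonumbering}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{convention}{Conventions}

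\begin{document}

\title[Powers of double EPW sextics]{The Beauville--Voisin conjecture for powers of double EPW sextics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth double EPW sextic with transcendental lattice of rank $b$. We prove that the subalgebra of the Chow ring of $X^m$ generated by divisors, Chern classes and diagonals injects into cohomology for $m\le 2b+1$, hence for $m\le 45$ if $X$ is very general. The next case $m=2b+2$ is equivalent to the statement for all $m$, and to finite-dimensionality of the motive of $X$. We reduce this remaining case to finite-dimensionality for elliptic surfaces.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth projective complex variety $X$, let $A^\ast(X)$ be the Chow ring with $\QQ$-coefficients. We consider the $\QQ$-subalgebra
\[ R^\ast(X^m):=\bigl\langle p_i^\ast A^1(X),\ p_i^\ast c_k(X),\ p_{ij}^\ast\Delta_X\bigr\rangle\ \subset\ A^\ast(X^m), \]
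where $p_i$ and $p_{ij}$ are the projections to one and to two factors. The strong form of the Beauville--Voisin conjecture is the following.

\begin{conjecture}[Beauville--Voisin \cite{Be}, \cite{V1}, \cite{V3}]\label{conj}
If $X$ is a hyperk\"ahler variety, the cycle class map is injective on $R^\ast(X^m)$ for every $m\ge1$.
\end{conjecture}

For a K3 surface with transcendental lattice of rank $b$, Voisin \cite{V1} deduced the range $m\le 2b+1$ from the relations of \cite{BV}. Yin \cite{Yin} then showed that the statement for all $m$ is equivalent to finite-dimensionality of the motive in the sense of Kimura \cite{Ki}. In higher dimension, the case $m=1$ is known for instance for Fano varieties of lines on cubic fourfolds \cite{V1} and for Hilbert schemes of K3 surfaces \cite{MN}. See \cite{Ma} and \cite{Ak} for recent work on double EPW quartics and Debarre--Voisin fourfolds.

For double EPW sextics, the case $m=1$ is the main theorem of Laterveer \cite{La}, which builds on \cite{Fe} and \cite{LV}. On higher powers, Xu \cite{Xu} has proved one family of predicted relations, namely the vanishing of the modified diagonals on $X^m$ for $m\ge5$. We prove the full analogue of the theorems of Voisin and Yin.

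\begin{nonumbering}[=Theorem \ref{main}]
Let $X$ be a smooth double EPW sextic of Picard number $\rho$, and let $b=23-\rho$.
\begin{enumerate}[(i)]
\item $R^\ast(X^m)$ injects into cohomology for $m\le 2b+1$.
\item For every $m$, the group $R^i(X^m)$ injects into cohomology if $i\le 4b+3$ or $i\ge 4m-2b-1$.
\item Conjecture \ref{conj} holds for all $m$ if and only if it holds for $m=2b+2$, if and only if the motive of $X$ is finite-dimensional.
\end{enumerate}
\end{nonumbering}

So the conjecture holds for $m\le45$ when $X$ is very general. It holds for $m\le 9$ for every $X$, and for all $m$ when $\rho\ge20$ (Corollary \ref{cor}).

We do not prove the conjecture for all $X$ and all $m$. By (iii), that would require Kimura's conjecture for double EPW sextics. We reduce it to a statement about elliptic surfaces.

\begin{nonumbering}[=Theorem \ref{main2}]
If complex elliptic surfaces have finite-dimensional motive, then Conjecture \ref{conj} holds for every smooth double EPW sextic and every $m$.
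\end{nonumbering}

The main step is to lift the Fujiki relation, and with it the whole cohomology algebra of $X$, to Chow motives (Proposition \ref{fujiki}). This is in the spirit of the work of Shen and Vial \cite{SV} on Hilbert squares and Fano varieties of lines. As in \cite{La}, we start from the Gushel--Mukai fourfold $Y$ of Iliev--Manivel \cite{IM} and the quadratic relation of Zhang \cite{Zh}. The spreading method of \cite{V2} and \cite{FLV} controls the generically defined cycles on $Y^k$, $k\le4$, of at least half the dimension. The cycles of smaller dimension forced the use of algebraic equivalence in \cite{La}. We remove their contribution by means of the double cover. What remains is a problem in invariant theory, solved in subsection \ref{ss:inv}. The second theorem comes from deforming a bielliptic plane section of a quartic surface.

\begin{convention}
Chow groups and cohomology have rational coefficients. We use contravariant Chow motives, so that $A^i(X)=\Hom(\one(-i),\hh(X))$. For a fourfold $X$, the motive $\hh(X)$ is a commutative algebra with a degree map $\int\colon\hh(X)\to\one(-4)$, and the pairing $\int\xi\xi'$ is perfect.

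We write identities between morphisms of motives using variables, and we omit Tate twists that are determined by the degrees. For example, given $V(-1)\to\hh(X)$, the expression $\int xy$ with $x,y\in V$ stands for the morphism $V^{\otimes2}(-2)\to\hh(X)\to\one(-4)$. An elliptic surface is a smooth projective surface with a genus one fibration.
\end{convention}

\section{Preliminaries}

\subsection{Double EPW sextics}

\begin{theorem}[O'Grady]\label{og}
A smooth double EPW sextic $X$ is a hyperk\"ahler fourfold of K3$^{[2]}$-type. It has an involution $\iota$ whose fixed locus is a smooth surface and whose quotient is a sextic hypersurface in $\PP^5$. Let $h\in A^1(X)$ be the pullback of the hyperplane class, and let $q$ be the Beauville--Bogomolov form. Then $q(h,h)=2$, and $\iota$ acts as $-1$ on $h^\perp\subset H^2(X)$. The pairs $(X,h)$ form a locally complete family.

The odd cohomology of $X$ vanishes, $b_2(X)=23$, and $H^4(X)=\Sym^2H^2(X)$. The class of $c_2(X)$ is $\frac65q^\vee$, where $q^\vee$ is the dual form. For $x_i\in H^2(X)$,
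\begin{equation}\label{eq:fuj}
\int x_1x_2x_3x_4=q(x_1,x_2)q(x_3,x_4)+q(x_1,x_3)q(x_2,x_4)+q(x_1,x_4)q(x_2,x_3).
\end{equation}
\end{theorem}

\begin{proof} See \cite{OG1} for the first paragraph and \cite{OG2} for the second. \end{proof}

We also use that the moduli space of fourfolds of K3$^{[2]}$-type with a polarization of square $2$ is irreducible (see \cite{De}).

\subsection{The Chow ring of double EPW sextics}

\begin{theorem}[Laterveer]\label{lat}
Let $X$ be a smooth double EPW sextic. Then $R^\ast(X)$ injects into cohomology. In codimension at least $3$, so does the algebra generated by $R^\ast(X)$ and the $\iota$-invariant part $A^2(X)^+$.
\end{theorem}

\begin{proof} This is \cite[Theorem 3.1]{La}. \end{proof}

For Theorem \ref{main} we only need the consequence $c_4(X)\in\QQ h^4$. The odd Chern classes vanish because $T_X$ is self-dual.

The next lemma expresses that $X/\iota$ is a hypersurface and that $h^3$ is supported on the fixed surface. The second fact goes back to Ferretti \cite{Fe}, and both are used in \cite{Xu}.

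\begin{lemma}\label{cover}
For $\xi\in\hh(X)$ one has
\begin{align}
6h\cdot(\xi+\iota^\ast\xi)&=\sum_{i=1}^4\Bigl(\int h^i\xi\Bigr)h^{5-i},\label{eq:plus}\\
h^3\cdot(\xi-\iota^\ast\xi)&=0.\label{eq:minus}
\end{align}
\end{lemma}

\begin{proof}
Let $g\colon X\to X/\iota$ be the quotient map, $j\colon X/\iota\to\PP^5$ the inclusion, and $f=j\circ g$. By Manin's identity principle we may take $\xi$ to be a cycle on $X\times X'$ with $X'$ smooth projective, all maps acting on the first factor. The decomposition of the diagonal of $\PP^5$ shows that the right-hand side of \eqref{eq:plus} is $f^\ast f_\ast\xi$. Both sides are $\iota$-invariant, and $g_\ast$ is injective on invariant cycles \cite[Example 1.7.6]{Fu}. Since $X/\iota$ is a divisor of degree $6$, the projection formula gives
\[ g_\ast f^\ast f_\ast\xi=2j^\ast j_\ast g_\ast\xi=12\,g_\ast(h\xi). \]
This proves \eqref{eq:plus}.

Let $s\in A^2(X)$ be the class of the fixed surface. The cycles $\xi$ and $\iota^\ast\xi$ have the same restriction to that surface, so $s\cdot(\xi-\iota^\ast\xi)=0$. By \eqref{eq:plus} we have $12hs=\deg(h^2s)\,h^3$, and $\deg(h^2s)>0$. This gives \eqref{eq:minus}.
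\end{proof}

\subsection{Gushel--Mukai fourfolds and the quadratic relation}

\begin{notation}\label{not}
Let $W\subset\PP^8$ be a smooth hyperplane section of $\Gr(2,5)$. It is unique up to isomorphism, and it has trivial Chow groups (cf.\ the proof of \cite[Lemma 2.17]{La}). Thus $\hh(W)$ is a sum of Tate motives, and $A^\ast(W^r)=A^\ast(W)^{\otimes r}$.

Put $\BB=|\OO_W(2)|$ and $K=\C(\BB)$. Let $Y$ be the generic member of $\BB$, a Gushel--Mukai fourfold over $K$. Cycles over $K$ are the \emph{generically defined} cycles. We fix an isomorphism $\bar K\cong\C$ identifying $Y_{\bar K}$ with a very general member of $\BB$ \cite[Lemma 2.1]{Vi}, and use it to define the cohomology of varieties over $K$. Base change to $\bar K$ is injective on Chow groups.
\end{notation}

\begin{theorem}[Iliev--Manivel, Zhang, Laterveer]\label{quad}
There are a double EPW sextic $X$ over $K$, with $X_{\bar K}$ very general, and a cycle $P\in A^3(X\times Y)$ such that $I:={}^tP\circ P$ satisfies
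\[ \Gamma_\iota=\alpha\,I^2+I\cdot A+B\quad\hbox{in }A^4(X\times X). \]
Here $\Gamma_\iota$ is the graph of $\iota$, $\alpha\in\QQ$, and $A$, $B$ are sums of exterior products of cycles on $X$ defined over $K$.
\end{theorem}

\begin{proof}
The variety $F$ of conics on $Y$ maps onto a double EPW sextic $X$, and the general double EPW sextic arises in this way (\cite{IM}, \cite[Theorem 2.7]{La}). Intersect the universal conic with an ample class on $F$, and let $P$ be the pushforward to $X\times Y$. Then $I$ is a non-zero multiple of the cycle $I_\pi$ in the erratum to \cite{La}. The relation is \cite[Proposition 2.27]{La}, as corrected in that erratum; it is derived from \cite[Proposition 4.10]{Zh}.
\end{proof}

\subsection{Generically defined cycles}

Let $H$ be the hyperplane class of $Y$, so that $\deg H^4=10$. By the Lefschetz theorems, $A^2(W)|_Y$ has dimension $2$ and its intersection form is non-degenerate. Let $e_1,e_2$ be a basis and $e_1^\vee,e_2^\vee$ the dual basis. Then
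\[ \pi:=\Delta_Y-\tfrac1{10}\sum_{i\ne2}H^i\times H^{4-i}-e_1\times e_1^\vee-e_2\times e_2^\vee \]
is a symmetric projector which kills $A^i(W)|_Y$ for $i\le2$. We put $\ttt:=(Y,\pi)(2)$. This is a self-dual motive over $K$. Its cohomology is the vanishing cohomology of $Y$, which has rank $22$.

\begin{proposition}\label{gen}
Let $k\le4$. The group $\Hom(\one,\ttt^{\otimes k}(j))$ is zero for $j<0$, and it injects into cohomology for $j=0$.
\end{proposition}

\begin{proof}
The group in question is $(\pi^{\otimes k})_\ast A_{2k-j}(Y^k)$. We use the stratified projective bundle argument of \cite{FLV}.

Stratify $W^k$ according to which points coincide. If $k=4$, let the quadruples of distinct collinear points form a further stratum $\Lambda$. Up to four distinct points impose independent conditions on quadrics, unless four of them are collinear. So over a stratum $Z\ne\Lambda$, the incidence variety in $\BB\times Z$ is a projective bundle. Its Chow groups are generated by pullbacks from $Z$ and the hyperplane class of $\BB$, and the latter vanishes over $K$. Moreover, $Z$ is open in some $W^r$. By the localization sequence, $A_\ast(Y^k)$ is therefore spanned by cycles supported on the closure of $Y^k\cap\Lambda_K$, and by the exterior products
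\begin{equation}\label{eq:blocks}
\prod_{J}(\delta_J)_\ast(z_J|_Y),\qquad z_J\in A^\ast(W).
\end{equation}
Here $J$ runs over the blocks of a partition of $\{1,\dots,k\}$, and $\delta_J\colon Y\to Y^J$ is the diagonal.

We claim that $\dim(Y^4\cap\Lambda_K)\le7$. As $Y$ is cut out by quadrics, a line through four of its points lies in $Y$. Lines in $W$ correspond to flags $U_1\subset U_3\subset U_1^\perp$ in $\C^5$, where the orthogonal is taken for a skew form of rank $4$. These flags form a family of dimension $6$. Containing a given line imposes three conditions on $\BB$, so the lines in $Y$ form a family of dimension at most $3$. This proves the claim. Hence $\Lambda$ does not contribute when $j\le0$.

Now apply $\pi^{\otimes k}$ to \eqref{eq:blocks}. A factor with $|J|=1$ is killed unless it has dimension less than $2$. Every factor has dimension at most $4$. So each surviving factor has dimension at most $2|J|$, with equality only if it is a multiple of $\Delta_Y$. This proves the vanishing for $j<0$. For $j=0$, the group is spanned by the products of copies of $\pi$ indexed by the perfect matchings of $\{1,\dots,k\}$. These are linearly independent in cohomology, since $k\le4$ and $\ttt$ has rank at least $2$.
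\end{proof}

Let $\mathcal C$ be the category of direct summands of finite sums of motives $\ttt^{\otimes a}(j)$ with $0\le a\le2$, all taken over $K$.

\begin{corollary}\label{nil}
An endomorphism of an object of $\mathcal C$ which is bijective on cohomology is invertible.
\end{corollary}

\begin{proof}
By Proposition \ref{gen}, a homologically trivial endomorphism of a finite sum $\bigoplus\ttt^{\otimes a}(j)$ strictly increases $j$. So it is nilpotent, and the same holds on direct summands. Let $\phi$ be as in the statement, and let $\chi$ be its characteristic polynomial on cohomology. Then $\chi(\phi)$ is nilpotent and $\chi(0)\ne0$.
\end{proof}

\subsection{A motivic Fujiki relation}

\begin{proposition}\label{fujiki}
Let $X$ be a smooth double EPW sextic. There are a direct summand $V(-1)\subset\hh(X)$ with cohomology $H^2(X)$, and a perfect symmetric pairing $q\colon V\otimes V\to\one$ lifting the Beauville--Bogomolov form, with the following properties.
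\begin{enumerate}[(a)]
\item The morphism
\[ \Phi\colon\ \one\oplus V(-1)\oplus\Sym^2V(-2)\oplus V(-3)\oplus\one(-4)\ \to\ \hh(X), \]
given on the summands by $1$, $x$, $xy$, $h^2x$ and $h^4$, is an isomorphism.
\item For $x_i\in V$, the morphism $\int x_1\cdots x_k$ is zero if $k\ne4$, and is given by \eqref{eq:fuj} if $k=4$.
\item One has $c_2(X)=\frac65q^\vee$ in $A^2(X)$. Here $q^\vee$ is the image under $\Phi$ of the dual form $\one\to\Sym^2V$.
\end{enumerate}
\end{proposition}

\begin{proof}
In Steps 1 to 4, $X$ is the fourfold over $K$ of Theorem \ref{quad}.

\smallskip\noindent\emph{Step 1: construction of $V$.}
The correspondence ${}^tP$ lowers cohomological degree by $2$. So $\frac12(\Delta_X-\Gamma_\iota)\circ{}^tP$ defines a morphism $u\colon\ttt(-1)\to\hh(X)$ with $\iota^\ast u=-u$.

Suppose that $u$ were zero in cohomology. Then ${}^tP$ would send the vanishing cohomology into $\QQ h$, and hence all of $H^\ast(Y)$ to algebraic classes. The class of $I$ would be a sum of exterior products of algebraic classes, and by Theorem \ref{quad} so would the class of $\Gamma_\iota$. This is impossible, as $H^{2,0}(X)\ne0$. The Hodge structure $h^\perp$ is irreducible of rank $22$, so $u$ identifies the cohomology of $\ttt(-1)$ with $h^\perp$.

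Put $V=\one\oplus\ttt$, and map $V(-1)$ to $\hh(X)$ by $(h,u)$. Define $q$ by making the two summands orthogonal and setting
\[ q(h,h)=2,\qquad q(x,y)=\tfrac12\int h^2xy\quad(x,y\in\ttt). \]
By \eqref{eq:fuj}, $q$ lifts the Beauville--Bogomolov form. By the proof of Proposition \ref{gen}, its restriction to $\ttt$ is a multiple of the canonical self-duality of $\ttt$. Hence $q$ is perfect.

\smallskip\noindent\emph{Step 2: proof of (a).}
The correspondence $I$ factors through a Tate twist of $\hh(Y)$. Let $\delta\colon X\to X^2$ be the diagonal. Then
\[ I^2=\delta^\ast\circ(I\otimes I)\circ\delta_\ast,\qquad I\cdot(a\times a')=a'\circ I\circ a, \]
where cycles $a,a'$ on $X$ act by multiplication. By Theorem \ref{quad}, the automorphism $\Gamma_\iota$ of $\hh(X)$ thus factors through a sum of Tate twists of $\hh(Y^2)$, $\hh(Y)$ and $\one$. Therefore $\hh(X)$ lies in $\mathcal C$.

The source $M$ of $\Phi$ also lies in $\mathcal C$. By Theorem \ref{og} and hard Lefschetz, $\Phi$ is bijective on cohomology. Poincar\'e duality and the isomorphism $M^\vee(-4)\cong M$ turn the dual of $\Phi$ into a morphism $\Psi\colon\hh(X)\to M$, which is also bijective on cohomology. By Corollary \ref{nil}, both $\Psi\Phi$ and $\Phi\Psi$ are invertible. So $\Phi$ is an isomorphism, and in particular $V(-1)$ is a direct summand of $\hh(X)$.

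\smallskip\noindent\emph{Step 3: proof of (b).}
By duality, $\int x_1\cdots x_k$ is an element of $\Hom(\one,V^{\otimes k}(k-4))$. So Proposition \ref{gen} settles the cases $k\le4$. It now suffices to prove that every product of five variables in $V$ is zero.

Let $x,y,z,w$ be variables in $\ttt$. Relation \eqref{eq:minus} gives
\begin{equation}\label{eq:r1} h^3x=0. \end{equation}
The product $xy$ is $\iota$-invariant, and we apply \eqref{eq:plus} to it. The term $i=1$ vanishes by the case $k=3$ of (b). The terms $i=3,4$ vanish by \eqref{eq:r1}. Hence
\begin{equation}\label{eq:r2} hxy=\tfrac16\,q(x,y)\,h^3,\qquad\hbox{and so}\qquad hxyz=0. \end{equation}
By \eqref{eq:r1}, \eqref{eq:r2} and $h^5=0$, a product of five factors vanishes as soon as one of them is $h$.

Next, consider the $\iota$-anti-invariant expression
\[ r:=xyz-\tfrac12h^2\bigl(q(x,y)z+q(x,z)y+q(y,z)x\bigr). \]
By (a), the anti-invariant part of $\hh(X)$ is the sum of the images of $w$, $hw$ and $h^2w$. We have $\int rw=0$ by the case $k=4$ of (b), and $hr=0$ by \eqref{eq:r1} and \eqref{eq:r2}. So $r$ pairs trivially with all of $\hh(X)$, which means that $r=0$. A product of five variables in $\ttt$ is therefore a combination of terms of the form $h^2xyz$, and these vanish.

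\smallskip\noindent\emph{Step 4: proof of (c).}
By (a), the invariant part of $\hh(X)$ is $\Sym^2\ttt(-2)\oplus\bigoplus_{i=0}^4\one(-i)$. By Proposition \ref{gen}, invariant codimension $2$ cycles defined over $K$ inject into cohomology. Both $c_2(X)$ and $q^\vee$ are such cycles, so (c) follows from Theorem \ref{og}.

\smallskip\noindent\emph{Step 5: specialization.}
The proposition asserts the existence of finitely many cycles on powers of $X$, namely the projector onto $V(-1)$, the form $q$, its dual form, and the inverse of $\Phi$. They are required to satisfy finitely many identities in Chow groups and in cohomology. We have constructed them for the very general double EPW sextic.

An arbitrary smooth double EPW sextic is a fibre of a smooth polarized family over a smooth connected base which dominates the moduli space. The geometric generic fibre is isomorphic, as a scheme, to a very general fibre, so it carries the required cycles. Specialization commutes with intersection products, with pullback and pushforward along projections, with Chern classes and with the cycle class map \cite[\S20.3]{Fu}. The proposition therefore holds for every fibre.
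\end{proof}

\subsection{Two lemmas of invariant theory}\label{ss:inv}

Let $E$ be a non-degenerate complex quadratic space of dimension $b\ge2$, with form $q$. We identify $\Sym^2E$ with the space of symmetric bilinear forms on $E$, and write $\langle\ ,\ \rangle$ for the induced pairing on it. We consider multilinear functions of vectors $y_1,\dots,y_l\in E$ and of \emph{traceless} forms $Q_1,\dots,Q_k\in\Sym^2E$.

\begin{definition}\label{mon}
A \emph{monomial of type $(e,p,d)$} is a product of
\[ e\hbox{ factors }q(y_i,y_j),\qquad p\hbox{ factors }Q_v(y_i,y_j),\qquad d\hbox{ factors }\langle Q_v,Q_{v'}\rangle, \]
in which every variable occurs exactly once. Thus $l=2e+2p$ and $k=p+2d$. The monomial is \emph{small} if $e+p+d\le b$, and in addition $e+p<b$ whenever $p>0$.
\end{definition}

\begin{lemma}\label{inv1}
The small monomials are linearly independent.
\end{lemma}

\begin{proof}
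We may restrict to the real span $\RR^b$ of an orthonormal basis $\epsilon_1,\dots,\epsilon_b$. Suppose there is a non-trivial relation. Among the monomials occurring in it, choose $\mu$, of type $(e,p,d)$, with $p$ minimal. We construct a point where $\mu$ equals $1$ and the other monomials of the relation vanish.

The monomial $\mu$ groups the vectors into $n=e+p$ pairs. Give both vectors of the $j$-th pair the value $\epsilon_j$. If $k=0$, we are done. Otherwise $n<b$. If the $j$-th pair occurs in a factor with a form $Q_v$, put
\begin{equation}\label{eq:test}
Q_v=\epsilon_j^2-\frac1{b-n}\sum_{i>n}\epsilon_i^2.
\end{equation}
The traceless forms with zero restriction to the span of $\epsilon_1,\dots,\epsilon_n$ are orthogonal to all the forms \eqref{eq:test}. They make up a space of dimension
\[ (n+1)+\dots+b-1\ \ge\ b-n\ \ge\ d. \]
Choose $d$ orthonormal elements in this space. Assign one of them to each factor $\langle Q_v,Q_{v'}\rangle$ of $\mu$, as the common value of $Q_v$ and $Q_{v'}$.

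Let $\mu'$ be a monomial of the relation which is non-zero at this point. Each of the last $2d$ forms vanishes on all the chosen vectors, and is orthogonal to all the other forms except its partner. So $\mu'$ contains the $d$ factors $\langle Q_v,Q_{v'}\rangle$ of $\mu$. By minimality of $p$, each of the remaining $p$ forms is evaluated in $\mu'$ on two vectors. By \eqref{eq:test}, these are the same two vectors as in $\mu$. The remaining vectors must also be paired as in $\mu$. Hence $\mu'=\mu$.
\end{proof}

The monomials of type $(b-1,1,0)$ are linearly dependent. The next lemma shows that their relations are incompatible with the symmetry of the small diagonal of $X^3$.

\begin{lemma}\label{inv2}
Let $\Pi$ be the set of partitions of $\{1,\dots,2b+1\}$ into one triple and $b-1$ pairs. For $\lambda\in\Pi$ with triple $\{v,i,j\}$, put
\[ \mu_{\lambda,v}:=Q(y_i,y_j)\prod_{\{s,t\}\in\lambda}q(y_s,y_t), \]
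the product being over the pairs. Let $c\colon\Pi\to\C$ be a function such that, for every $v$,
\[ \sum_{\lambda}c(\lambda)\,\mu_{\lambda,v}=0, \]
where the sum runs over the $\lambda$ whose triple contains $v$. Then $c=0$.
\end{lemma}

\begin{proof}
Fix $\lambda$, an element $v$ of its triple, and one of its pairs. Let $\lambda'$ be obtained by moving $v$ into that pair. Number the $b$ blocks of $\lambda$ so that the triple comes first and the chosen pair second. For $i\ne v$ in the $j$-th block put $y_i=\epsilon_j$, and put $Q=\epsilon_1^2-\epsilon_2^2$. The relation for $v$ then reads $c(\lambda)-c(\lambda')=0$.

Two such moves exchange any element of the triple with any element outside it, and these exchanges connect all of $\Pi$. So $c$ is constant. Now put $y_i=\epsilon_1$ for all $i$, with the same $Q$. Every $\mu_{\lambda,v}$ takes the value $1$, so the constant is zero.
\end{proof}

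\section{Proof of the main result}

\begin{theorem}\label{main}
Let $X$ be a smooth double EPW sextic of Picard number $\rho$, and let $b=23-\rho$.
\begin{enumerate}[(i)]
\item $R^\ast(X^m)$ injects into cohomology for $m\le 2b+1$.
\item For every $m$, the group $R^i(X^m)$ injects into cohomology if $i\le 4b+3$ or $i\ge 4m-2b-1$.
\item Conjecture \ref{conj} holds for all $m$ if and only if it holds for $m=2b+2$, if and only if $\hh(X)$ is finite-dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Decomposition of $\hh(X)$.}
Let $V$ be as in Proposition \ref{fujiki}. Since $A^1(X)$ injects into cohomology, every divisor class factors through $V(-1)$. The form $q$ is non-degenerate on $A^1(X)$. So a basis $D_1,\dots,D_\rho$ of $A^1(X)$ gives an orthogonal decomposition
\[ V=\one^{\oplus\rho}\oplus T, \]
where $T$ has rank $b\ge2$. The dual form $\theta$ of $q|_T$ gives a splitting $\Sym^2T=\one\oplus T_2$, where $T_2$ is the traceless part. The cycle $\theta\in A^2(X)$ differs from $q^\vee$ by a polynomial in divisors. By Proposition \ref{fujiki}(c) and Theorem \ref{lat}, the algebra $R^\ast(X)$ is generated by the $D_j$ and $\theta$.

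By Proposition \ref{fujiki}(a), $\hh(X)$ is a direct sum of summands of three kinds:
\begin{itemize}
\item \emph{scalar} summands, which are Tate motives embedded by elements of $R^\ast(X)$;
\item \emph{vector} summands, which are twists of $T$ embedded by $y\mapsto ay$, where $a$ runs over $\mathcal A:=\{1,D_1,\dots,D_\rho,h^2\}$;
\item the summand $T_2(-2)$, whose variable we denote by $Q$.
\end{itemize}
Choose one summand on each factor of $X^m$, with variables $\xi_1,\dots,\xi_m$. Suppose that there are $l$ vector summands and $k$ copies of $T_2$ among them. For $\gamma\in A^i(X^m)$, we call the morphism
\[ \int_{X^m}\gamma\cdot(\xi_1\times\dots\times\xi_m)\colon\quad T^{\otimes l}\otimes T_2^{\otimes k}\ \to\ \one(\ast) \]
a \emph{component} of $\gamma$. By Poincar\'e duality, $\gamma$ is zero if and only if all its components are zero.

\smallskip\noindent\emph{The components of cycles in $R^\ast(X^m)$.}
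The self-intersection of $\Delta_X$ is the pushforward of $c_4(X)$. Therefore $R^\ast(X^m)$ is spanned by the exterior products
\begin{equation}\label{eq:span}
\prod_J(\delta_J)_\ast(\alpha_J),
\end{equation}
where $J$ runs over the blocks of a partition of $\{1,\dots,m\}$, and each $\alpha_J$ is a product of classes $D_j$ and $\theta$. A component of \eqref{eq:span} is the tensor product of the morphisms $\int\alpha_J\prod_{i\in J}\xi_i$. By Proposition \ref{fujiki}(b), each of these vanishes unless its integrand has degree $4$, and then it is computed by \eqref{eq:fuj}. Since $T$ is orthogonal to the $D_j$ and $T_2$ is traceless, only the following cases can be non-zero:
\[
\begin{array}{l|l}
\hbox{non-scalar variables in }J&\hbox{result, up to a rational factor}\\ \hline
\hbox{none}&1\\
y,y'&q(y,y')\\
y,y',y'',y'''&\hbox{the right-hand side of \eqref{eq:fuj}}\\
Q,y,y'&Q(y,y')\\
Q,Q'&\langle Q,Q'\rangle
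\end{array}
\]
So every component of a cycle $\gamma\in R^i(X^m)$ is, as a morphism of Chow motives, a rational linear combination of the monomials of Definition \ref{mon}.

From now on, assume that $\gamma$ is homologically trivial. Each of these combinations then vanishes on $E=H^\ast(T)\otimes\C$. By Lemma \ref{inv1}, \emph{a component which involves only small monomials is zero.}

\smallskip\noindent\emph{Proof of (ii).}
Suppose that a monomial of type $(e,p,d)$ arises from a cycle \eqref{eq:span} of codimension $i$. Each of its factors involves variables from a single block, so
\[ i\ \ge\ 4\sum_J(|J|-1)\ \ge\ 4(e+2p+d). \]
The dimension $4m-i$ of the cycle is the sum of the degrees of $\xi_1,\dots,\xi_m$, so
\[ 4m-i\ \ge\ l+2k\ \ge\ 2(e+2p+d). \]
Under either hypothesis of (ii) we get $e+2p+d\le b$. So the monomial is small, and $\gamma=0$.

\smallskip\noindent\emph{Proof of (i).}
Here $2e+3p+2d=k+l\le m\le2b+1$. A monomial satisfying this inequality is small, unless it has type $(b-1,1,0)$. So it remains to treat $m=2b+1$, and the components with the variable $Q$ at one index $v$ and vector variables at all other indices.

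A cycle \eqref{eq:span} contributes to such a component only if the block $J$ containing $v$ is a triple, $\alpha_J=1$, and the two vector summands in $J$ have $a=1$. Fix an expression of $\gamma$ as a combination of cycles \eqref{eq:span}. For each triple $J$, write $(\delta_J)_\ast(1)\times\gamma_J$ for the sum of those terms which have $J$ as a block with $\alpha_J=1$.

Fix $\mathbf a=(a_1,\dots,a_m)\in\mathcal A^m$. We define a function $c_{\mathbf a}\colon\Pi\to\QQ$ as follows. Let $\lambda\in\Pi$ have triple $J$. If $a_i\ne1$ for some $i\in J$, put $c_{\mathbf a}(\lambda)=0$. Otherwise, consider the component of $\gamma_J$ with variables $(a_iy_i)_{i\notin J}$, and let $c_{\mathbf a}(\lambda)$ be the coefficient of $\prod_{\{s,t\}\in\lambda}q(y_s,y_t)$ in it. This is well defined by Lemma \ref{inv1}.

By \eqref{eq:fuj}, we have $\int Q\,yy'=2Q(y,y')$. So if $a_v=1$, the component of $\gamma$ with $Q$ at $v$ and $a_iy_i$ at the indices $i\ne v$ equals
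\begin{equation}\label{eq:exc}
2\sum_\lambda c_{\mathbf a}(\lambda)\,\mu_{\lambda,v},
\end{equation}
where the sum is as in Lemma \ref{inv2}. Hence \eqref{eq:exc} vanishes on $E$. If $a_v\ne1$, then \eqref{eq:exc} is zero term by term. Lemma \ref{inv2} now gives $c_{\mathbf a}=0$. Every remaining component has the form \eqref{eq:exc} for some $\mathbf a$, so $\gamma=0$.

\smallskip\noindent\emph{Proof of (iii).}
By Proposition \ref{fujiki}(b), the sum of the scalar summands is orthogonal to the other summands. Let $(s_j)$ be the classes that embed the scalar summands, and let $(s_j^\vee)$ be the dual basis of their span. Put
\[ \tau:=\delta_\ast(h^2)-\sum_j(h^2s_j)\times s_j^\vee\ \in\ R^6(X^2). \]
The only non-zero component of $\tau$ is $2q(y,y')$, on the two vector summands with $a=1$. It follows that
\[ \kappa:=\sum_{\sigma\in\mathfrak S_{b+1}}\operatorname{sgn}(\sigma)\prod_{i=1}^{b+1}p_{i,\,b+1+\sigma(i)}^\ast\tau\ \in\ R^\ast(X^{2b+2}) \]
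has only one component that can be non-zero. It is $2^{b+1}$ times
\begin{equation}\label{eq:det}
\det\bigl(q(y_i,y_{b+1+j})\bigr)_{1\le i,j\le b+1}.
\end{equation}
In particular, $\kappa$ is homologically trivial. Under the self-duality of $T$, the morphism \eqref{eq:det} is the antisymmetrizer of $T^{\otimes(b+1)}$. So Conjecture \ref{conj} for $m=2b+2$ implies $\wedge^{b+1}T=0$. Then $\hh(X)$ is finite-dimensional, by Proposition \ref{fujiki}(a).

Conversely, suppose that $\hh(X)$ is finite-dimensional. Then $\wedge^{b+1}T$ is finite-dimensional and has no cohomology, so it is zero \cite{Ki}. Thus \eqref{eq:det} vanishes as a morphism of Chow motives. Let $m$ be arbitrary. Composing a component of $\gamma$ with the projections $T^{\otimes2}\to T_2$ gives a combination of complete contractions on $T^{\otimes(l+2k)}$ which vanishes on $E$. By the second fundamental theorem for the orthogonal group \cite{DP}, such a combination is a linear combination of determinants \eqref{eq:det} in $2b+2$ of the variables, multiplied by complete contractions of the other variables. So the component is zero, and $\gamma=0$.
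\end{proof}

\begin{corollary}\label{cor}
Let $X$ be a smooth double EPW sextic. Suppose that its rational transcendental lattice is Hodge isometric to that of a K3 surface $S$ with finite-dimensional motive. Then Conjecture \ref{conj} holds for $X$ and all $m$. This applies whenever $\rho\ge20$. Consequently, $R^\ast(X^m)$ injects into cohomology for $m\le9$ and every $X$.
\end{corollary}

\begin{proof}
By Witt's theorem, the algebraic parts of the Mukai lattices of $X$ and $S$ are rationally isometric. So that of $X$ contains a non-zero isotropic vector. A fourfold of K3$^{[2]}$-type with this property is birational to a moduli space of stable twisted sheaves on a K3 surface $S'$ (\cite[proof of Proposition 4.1]{H1}, \cite[Section 3]{CKKM}). By Witt's theorem again, $H^2(S')$ and $H^2(S)$ are Hodge isometric, and so $\hh(S')\cong\hh(S)$ \cite{H2}. The motive of the moduli space is a summand of a sum of twists of motives of powers of $S'$ \cite{Bu}, and birational hyperk\"ahler varieties have isomorphic motives \cite{Ri}. So $\hh(X)$ is finite-dimensional, and Theorem \ref{main}(iii) applies.

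If $b\le3$, the transcendental lattice of $X$ embeds primitively in the K3 lattice. It is therefore the transcendental lattice of a K3 surface of Picard number at least $19$, and such a surface has finite-dimensional motive \cite{Pe}. If $b\ge4$, then $2b+1\ge9$.
\end{proof}

\begin{remark}
The second half of Theorem \ref{lat} also extends to all powers. Adjoin the groups $p_i^\ast A^2(X)^+$ to $R^\ast(X^m)$. The resulting algebra is spanned by cycles \eqref{eq:span} with $\alpha_J\in\langle R^\ast(X),A^2(X)^+\rangle$. If such a cycle has dimension at most $1$, so does every $\alpha_J$. Then $\alpha_J\in R^\ast(X)$, by Theorem \ref{lat} and the Lefschetz theorems. By Theorem \ref{main}(ii), the larger algebra injects into cohomology in dimension at most $1$, for every $m$. We do not know whether $A^2(X)^+$ itself injects into cohomology.
\end{remark}

\section{Reduction of the remaining case to elliptic surfaces}

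Elliptic curves of minimal degree have been studied in \cite{NO} for Fano varieties of lines, and in \cite{KKM} for double EPW sextics. We need to know that they sweep out a surface which is not Lagrangian.

\begin{proposition}\label{ell}
Let $X$ be a very general double EPW sextic, with symplectic form $\omega$. There are an elliptic surface $\Sigma$ and a morphism $g\colon\Sigma\to X$ such that $g^\ast\omega\ne0$.
\end{proposition}

\begin{proof}
Let $S\subset\PP^3$ be the smooth quartic $x^4+y^4+z^4+w^4+xyzw=0$, and let $C\subset S$ be the Fermat curve $w=0$. The involution $j\colon z\mapsto-z$ of $C$ has four fixed points. So $G:=C/j$ has genus one, and it embeds in $C^{(2)}\subset S^{[2]}$.

Let $L\in H^2(S^{[2]})$ be the class induced by $\OO_S(1)$, and let $2\varepsilon$ be the class of the exceptional divisor. Then $G\cdot\varepsilon=2$, and $G\cdot\beta=C\cdot\beta$ for $\beta\in H^2(S)$. In other words, $[G]=q(h,\cdot)$, where $h:=L-\varepsilon$ satisfies $q(h,h)=2$.

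Let $N$ be the normal bundle of $G$ in $S^{[2]}$. Pulling back the universal subscheme identifies $H^0(N)$ with the space of first order deformations of $C$ in $S$ to which $j$ extends. The plane $w=t\ell$, with $\ell$ a linear form in $x,y,z$, cuts out a deformation with Kodaira--Spencer class
\[ \ell\,xyz\ \in\ \bigl(\C[x,y,z]/(x^3,y^3,z^3)\bigr)_4\ \cong\ H^1(C,T_C). \]
The involution extends if and only if this class is $j$-invariant, that is, if and only if $\ell\in\C z$. So $h^0(N)=1$. Since $\deg N=0$, also $h^1(N)=1$.

Let $\nu$ span $H^0(N)$. The symplectic form of $S$ turns the normal vector field $z$ along $C$ into a non-zero $1$-form with divisor $\{z=0\}$. This is the ramification divisor of $C\to G$, so the form is a pullback from $G$, and its trace is non-zero. That trace is the $1$-form $\omega(\nu,\cdot)$ on $G$. Hence
\begin{equation}\label{eq:nonlag} \omega(\nu,\cdot)|_G\ne0. \end{equation}

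Let $\Def$ be the Kuranishi space of $S^{[2]}$, and let $\Def_h\subset\Def$ be the smooth hypersurface along which $h$ remains of type $(1,1)$. Near $[G]$, the relative Douady space of the Kuranishi family is the zero set of a holomorphic map $U\times\Def\to H^1(N)\cong\C$, where $U\subset H^0(N)$ is a disc \cite{Na}. So it has codimension at most one in $U\times\Def$. It is contained in $U\times\Def_h$, because $[G]=q(h,\cdot)$. It therefore coincides with $U\times\Def_h$ near $[G]$, as a set.

Thus each nearby fibre over $\Def_h$ contains a one-parameter family of smooth curves of genus one. By \eqref{eq:nonlag} and continuity, the symplectic form has non-zero pullback to the total space of this family. The fibres of Picard number one are polarized by $\pm h$. On them the family is a piece of a curve in the Hilbert scheme, and we compactify and resolve its total space to obtain $\Sigma$. Since the moduli space of polarized fourfolds of square $2$ is irreducible, these fibres include very general double EPW sextics. The assertion is algebraic, so it holds for every very general double EPW sextic \cite[Lemma 2.1]{Vi}.
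\end{proof}

\begin{theorem}\label{main2}
If complex elliptic surfaces have finite-dimensional motive, then Conjecture \ref{conj} holds for every smooth double EPW sextic and every $m$.
\end{theorem}

\begin{proof}
Let $X$ be the fourfold over $K$ of Theorem \ref{quad}. Proposition \ref{ell} gives $g\colon\Sigma\to X_{\bar K}$, defined over a finite extension of $K$. Regard $\Sigma$ as a smooth projective $K$-scheme mapping to $X$. Then $\Sigma_{\bar K}$ is a disjoint union of elliptic surfaces.

By the proof of Proposition \ref{gen}, there is $c\in\QQ$ such that
\[ \int_\Sigma g^\ast x\cdot g^\ast y=c\,q(x,y)\qquad(x,y\in\ttt). \]
Evaluating in cohomology on $(\omega,\bar\omega)$ shows that $c\neq0$, since every component of $\Sigma_{\bar K}$ contributes positively. So $\ttt(-1)$ is a direct summand of $\hh(\Sigma)$. By the hypothesis, $V=\one\oplus\ttt$ is finite-dimensional over $\bar K\cong\C$, and hence $\wedge^{24}V=0$.

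This is one more identity between cycles on a power of $X$. As in Step 5 of the proof of Proposition \ref{fujiki}, it specializes to every smooth double EPW sextic. By Proposition \ref{fujiki}(a), all of these have finite-dimensional motive. We conclude by Theorem \ref{main}(iii).
\end{proof}

\end{document}
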